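\documentclass[a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\rHS}{\rho_{\mathrm{HS}}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\I}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Hale--Silkowski Criterion for Linear Functional Equations with Arbitrary Distributed Delays}
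\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with linear functional equations on $\R^d$ whose delays are distributed according to a matrix-valued measure. We prove the extension of the Hale--Silkowski criterion conjectured by Chitour, Gon\c{c}alves Netto, and Mazanti. Our proof applies to every measure, so that the spectrum-determined growth assumption made in the conjecture can be dropped. We also show that a single rationally independent perturbation of the delays suffices to test strong stability, and we compute the worst decay rate under perturbations of any given size. Finally, we study the role of the regularity of the perturbations. The criterion is unchanged for every modulus of continuity weaker than the Lipschitz one, whereas exponential stability survives small Lipschitz or $\mathcal C^1$ perturbations if and only if the criterion holds after removal of the absolutely continuous part of the measure.
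\end{abstract}

\tableofcontents

\section{Introduction}

The object of this paper is the equation
\begin{equation}\label{sys}
\Sigma_\mu\colon\quad x(t)=\int_{-1}^0 d\mu(\theta)\,x(t+\theta),\qquad t\ge 0,
\end{equation}
in which $x(t)\in\R^d$ and $\mu$ is a $d\times d$ matrix of finite real Borel measures on $[-1,0]$. We call such a $\mu$ a \emph{kernel}. Equations of this kind govern the difference part of neutral equations, and they also arise from one-dimensional hyperbolic systems (see \cite{Hale,HVL,Henry,MBA}). Since delays are never known exactly, one would like to know when exponential stability persists after they are modified.

For the difference equation $x(t)=\sum_{k=1}^N A_kx(t-\tau_k)$, the answer is the Hale--Silkowski criterion \cite{AH,HVL,Sil}. It states that four properties are equivalent: stability for all delays, stability for all delays near given ones, stability for one rationally independent family of delays, and the inequality $\max_{\xi\in\R^N}\rho\bigl(\sum_k e^{i\xi_k}A_k\bigr)<1$, where $\rho$ is the spectral radius.

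Chitour, Gon\c{c}alves Netto, and Mazanti \cite{CGM,GCM} proposed to perturb the delays of \eqref{sys} by means of a Borel map $\varphi\colon[-1,0]\to[-1,0]$, which leads to
\begin{equation}\label{sys:pert}
\Sigma_{\varphi_*\mu}\colon\quad x(t)=\int_{-1}^0 d\mu(\theta)\,x(t+\varphi(\theta)).
\end{equation}
In \cite{CGM} they introduced the number
\begin{equation}\label{eq:rhoHS}
\rHS(\mu)=\sup\left\{\rho\left(\int_{-1}^0 e^{i\xi}\,d\mu\right) : \xi\colon[-1,0]\to\R\text{ Borel}\right\}
\end{equation}
and conjectured that $\rHS(\mu)<1$ is equivalent to the stability of \eqref{sys:pert} for all $\varphi$, and also to its stability for all $\varphi$ uniformly close to the identity. The case $d=1$ is settled in \cite{GCM}. For general $d$, the main theorem of \cite{CGM} gives these equivalences when a decay rate independent of $\varphi$ is added to the definitions, which leaves the critical case $\rHS(\mu)=1$ open. Both that theorem and the conjecture concern only those nominal and perturbed systems whose growth is determined by their characteristic roots. This is a real restriction (see Example~\ref{ex:G}).

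Our first main result, Theorem~\ref{thm:main}, proves the conjecture and removes that restriction. It also supplies the fourth statement of the classical criterion, on rationally independent delays, and shows that it is enough to consider increasing maps $\varphi$ which are close to the identity in any prescribed H\"older norm of exponent less than one. When the criterion holds, Theorem~\ref{thm:rate} gives the exact worst decay rate for each size of perturbation. It also shows that, if $0<\rHS(\mu)<1$, all solutions of all perturbed systems decay like $\rHS(\mu)^t$ or faster, up to a polynomial factor independent of $\varphi$.

The answer changes at Lipschitz regularity. Let $\mu_\perp$ be the part of $\mu$ which is singular with respect to the Lebesgue measure, atoms included. Theorem~\ref{thm:smooth} states that an exponentially stable system remains so under small Lipschitz perturbations, or under small $\mathcal C^1$ perturbations, if and only if $\rHS(\mu_\perp)<1$. The same statement is false for $\mathcal C^2$ perturbations.

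Since characteristic roots do not suffice to decide stability, we work with all the characters of the convolution algebra of measures, a classical point of view for Volterra equations \cite[Chapter~4]{GLS}. We borrow three ideas from harmonic analysis: \v{S}re\u{\i}der's generalized characters and their polar decomposition \cite{Sreider,GM}, the construction of characters from independent sets, as in the work of Hewitt and Kakutani \cite{HK}, and Kaufman's use of Baire's theorem in a space of maps \cite{Kauf67}. The critical case relies on Lyapunov's convexity theorem, and the decay estimate on the Cauchy--Leray formula.

Section~\ref{sec:prelim} fixes the notations and characterizes exponential stability in terms of characters. Section~\ref{sec:strong} contains the statements and proofs of Theorems~\ref{thm:main} and~\ref{thm:rate}, and Section~\ref{sec:smooth} treats Lipschitz and $\mathcal C^1$ perturbations. Some auxiliary results are proved in Appendix~\ref{sec:app}.

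\section{Notations and preliminary results}\label{sec:prelim}

\subsection{General notations}

We write $J=[-1,0]$ and $\R_-=(-\infty,0]$, and we denote by $\B$ the set of Borel maps from $J$ to itself. The space $\C^d$ carries the maximum norm and matrices carry the induced norm $\norm{A}=\max_i\sum_j\abs{A_{ij}}$. The countable set of polynomials with rational coefficients is denoted by $\mathcal P$.

Let $\M$ be the commutative Banach algebra of finite complex Borel measures on $\R_-$, with the convolution product and the total variation norm. The matrix algebra $\mathcal M_d(\M)$ is a Banach algebra for the norm $\norm{\nu}=\max_i\sum_j\norm{\nu_{ij}}$, and we set $\abs{\nu}=\sum_{i,j}\abs{\nu_{ij}}$. The unit of either algebra is denoted by $\delta$. A \emph{character} is a nonzero multiplicative linear form $\chi$ on $\M$. It is applied entrywise to matrices, and then $\norm{\chi(\nu)}\le\norm{\nu}$. For $a\ge0$, the map $\nu\mapsto e^{a\theta}\nu$ is a unital endomorphism of $\M$.

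For a kernel $\mu$ and $\varphi\in\B$, the pushforward $\varphi_*\mu$ is a kernel and $\norm{\varphi_*\mu}\le\norm{\mu}$. We write $\mu=\mu_{ac}+\mu_\perp$ for the decomposition of $\mu$ into an absolutely continuous measure and a measure concentrated on a Lebesgue null set.

Given a nondecreasing function $\varpi\colon(0,1]\to(0,+\infty)$ and $v\colon J\to\R$, we set
\[
\norm{v}_\varpi=\max\left\{\norm{v}_\infty,\ \sup_{\theta\ne\theta'}\frac{\abs{v(\theta)-v(\theta')}}{\varpi(\abs{\theta-\theta'})}\right\}.
\]
When $\varpi(r)=r$, this norm is written $\norm{v}_{\Lip}$, or $\norm{v}_{\mathcal C^1}$ if $v$ is of class $\mathcal C^1$. We denote by $\mathbf D$ the set of $\mathcal C^1$ maps $\varphi\colon J\to(-1,0)$ with $\varphi'>0$. It is open in $\mathcal C^1(J)$ and contains affine maps arbitrarily close to $\id$.

\subsection{Exponential stability and characters}

We use the terminology of \cite{CGM}. A solution of \eqref{sys} is a continuous function $x\colon[-1,+\infty)\to\R^d$ satisfying the equation, and $x_t(\theta)=x(t+\theta)$ for $\theta\in J$. Let $\mathcal W$ be the set of kernels such that $\det(\I-\mu(\{0\}))\ne0$. For $\mu\in\mathcal W$, each continuous $x_0$ with $x_0(0)=\int d\mu\,x_0$ extends to a unique solution \cite[Proposition~1]{GCM}.

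\begin{definition}
Let $\mu$ be a kernel.
\begin{enumerate}
\item If $\mu\in\mathcal W$, its \emph{exponential rate} $\omega_\mu$ is the infimum of the $a\in\R$ for which there is $K$ such that every solution satisfies $\norm{x_t}_\infty\le Ke^{at}\norm{x_0}_\infty$ for $t\ge0$. Otherwise we set $\omega_\mu=+\infty$. We call $\mu$ \emph{exponentially stable} if $\omega_\mu<0$.
\item Its \emph{characteristic function} is $\Delta_\mu(s)=\det\bigl(\I-\int e^{s\theta}d\mu(\theta)\bigr)$, and its \emph{spectral abscissa} is $S_\mu=\sup\{\Re s:\Delta_\mu(s)=0\}$.
\item We set $\mathcal G=\{\mu\in\mathcal W: S_\mu=\omega_\mu\}$.
\end{enumerate}
\end{definition}

Exponential solutions show that $S_\mu\le\omega_\mu$, and it is classical that kernels supported by a finite subset of $(-1,0)$ belong to $\mathcal G$ \cite[Chapter~12, Theorem~3.4]{Hale}. The change of unknown $y(t)=e^{-at}x(t)$ gives, for $a\in\R$ and $\varphi\in\B$,
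\begin{equation}\label{eq:shift}
\omega_{\varphi_*\mu}<a\iff \varphi_*(e^{a\varphi}\mu)\text{ is exponentially stable}.
\end{equation}

The following characterization is of a standard type (cf.\ \cite[Chapter~4]{GLS} and \cite[Section~9.3]{HVL}). A proof in our setting is given in Appendix~\ref{app:algebra}.

\begin{proposition}\label{prop:stab}
For a kernel $\mu$, the following statements are equivalent.
\begin{enumerate}
\item The kernel $\mu$ is exponentially stable.
\item The element $\delta-\mu$ has an inverse $R_\mu$ in $\mathcal M_d(\M)$.
\item We have $\det(\I-\chi(\mu))\ne0$ for every character $\chi$.
\end{enumerate}
In this case, all solutions satisfy
\begin{equation}\label{eq:decay}
\norm{x_t}_\infty\le Ke^{-\alpha t}\norm{x_0}_\infty,\qquad t\ge0,
\end{equation}
with constants $K,\alpha>0$ depending only on upper bounds for $\norm{\mu}$ and $\norm{R_\mu}$.
\end{proposition}

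\begin{remark}\label{rem:L1}
The absolutely continuous measures form the ideal $L^1(\R_-)$ of $\M$, whose characters are the maps $\nu\mapsto\int e^{s\theta}d\nu$ with $\Re s\ge0$. Hence a character of $\M$ either vanishes on $L^1(\R_-)$ or is given by this formula. Consequently, if some convolution power of $\mu$ is absolutely continuous, then $\mu$ is exponentially stable if and only if $\Delta_\mu$ has no root with $\Re s\ge0$. This is used only in the examples.
\end{remark}

\section{Strong stability}\label{sec:strong}

\subsection{The conjecture and statement of the main results}

In \cite[Definition~4.5]{CGM}, a system $\Sigma_\mu$ is called \emph{strongly stable} if $\varphi_*\mu$ is exponentially stable whenever $\varphi\in\B$ and $\varphi_*\mu\in\mathcal G$. It is called \emph{locally strongly stable} if, for some $\epsilon>0$, this holds under the further restriction $\norm{\varphi-\id}_\infty<\epsilon$.

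\begin{conjecture}[{\cite[Conjecture~4.6]{CGM}}]\label{conj}
For $\mu\in\mathcal G$, strong stability and local strong stability are both equivalent to $\rHS(\mu)<1$.
\end{conjecture}

We need a counterpart of rationally independent delays.

\begin{definition}
A map $\varphi\in\B$ is \emph{rationally independent for $\mu$} if there is a Borel set $E\subset J$ with $\abs{\mu}(J\setminus E)=0$ such that the family $(\varphi(\theta))_{\theta\in E}$ is linearly independent over $\mathbb Q$.
\end{definition}

For finitely many pointwise delays this is the usual notion. Such maps exist for every $\mu$: take a Borel injection of $J$ into a perfect rationally independent subset of $(-1,0)$, such as the one used in Example~\ref{ex:G}.

\begin{theorem}\label{thm:main}
Let $\mu$ be any kernel, let $\widetilde\varphi\in\B$ be rationally independent for $\mu$, and let $\varpi\colon(0,1]\to(0,+\infty)$ be nondecreasing with
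\begin{equation}\label{eq:modulus}
\lim_{r\to0}\frac{\varpi(r)}{r}=+\infty.
\end{equation}
The following statements are equivalent.
\begin{enumerate}
\item The inequality $\rHS(\mu)<1$ holds.
\item There are $K,\alpha>0$ such that, for every $\varphi\in\B$, we have $\varphi_*\mu\in\mathcal W$ and all solutions of \eqref{sys:pert} satisfy \eqref{eq:decay}.
\item There is $\epsilon>0$ such that $\varphi_*\mu$ is exponentially stable for every $\varphi\in\B$ with $\norm{\varphi-\id}_\infty<\epsilon$ and $\varphi_*\mu\in\mathcal G$.
\item There is $\epsilon>0$ such that $\varphi_*\mu$ is exponentially stable for every continuous strictly increasing $\varphi\colon J\to(-1,0)$ with $\norm{\varphi-\id}_\varpi<\epsilon$.
\item The kernel $\widetilde\varphi_*\mu$ is exponentially stable.
\end{enumerate}
In particular, Conjecture~\ref{conj} is true.
\end{theorem}

All the notions of strong stability in \cite{CGM}, local or not, with uniform rate or not, are implied by 2.\ and imply 3. So Theorem~\ref{thm:main} also contains \cite[Theorem~4.9]{CGM}. The next result makes 2.\ quantitative. For $\epsilon\in(0,1]$, we set $\psi_\epsilon(\theta)=\max\{\theta-\epsilon,-1\}$.

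\begin{theorem}\label{thm:rate}
Let $\mu$ be a kernel with $\rHS(\mu)<1$.
\begin{enumerate}
\item If $r\in(0,1)$ and $r\ge\rHS(\mu)$, there is $C$, depending only on $d$, $r$, and $\norm{\mu}$, such that, for every $\varphi\in\B$, all solutions of \eqref{sys:pert} satisfy
\[
\abs{x(t)}\le C(1+t)^{d^2+d-2}\,r^t\,\norm{x_0}_\infty,\qquad t\ge0.
\]
\item For every $\epsilon\in(0,1]$,
\[
\sup\{\omega_{\varphi_*\mu}:\varphi\in\B,\ \norm{\varphi-\id}_\infty\le\epsilon\}=\inf\{a\in\R:\rHS(e^{a\psi_\epsilon}\mu)<1\}.
\]
For $\epsilon=1$, this reads $\sup_{\varphi\in\B}\omega_{\varphi_*\mu}=\ln\rHS(\mu)$.
\end{enumerate}
\end{theorem}

The next three subsections prepare the proofs, which are completed in Section~\ref{sec:proofs}.

\subsection{Further properties of \texorpdfstring{$\rHS$}{rhoHS}}

For a kernel $\mu$, consider the set of matrices
\[
Z(\mu)=\left\{\int\eta\,d\mu : \eta\colon J\to\C\text{ Borel},\ \abs{\eta}\le1\right\}.
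\]
It is convex and balanced, and it is compact because the unit ball of $L^\infty(\abs{\mu})$ is weak-$*$ compact. By \cite[Proposition~4.13]{CGM},
\begin{equation}\label{eq:maxZ}
\rHS(\mu)=\max_{A\in Z(\mu)}\rho(A).
\end{equation}
(One approximates $\eta$ by a simple function and moves its values to the unit circle one at a time, using the maximum principle for the spectral radius.) It follows that, for every bounded Borel function $f\colon J\to\R$,
\begin{equation}\label{eq:mono}
\rHS(f\mu)\le\norm{f}_\infty\,\rHS(\mu).
\end{equation}

We first show that $\rHS$ controls convolution powers in total variation. This replaces the spectrum-determined growth assumption.

\begin{proposition}\label{prop:powers}
Let $\mu$ be a kernel and let $r>0$ satisfy $r\ge\rHS(\mu)$. There is $C$, depending only on $d$ and $\norm{\mu}/r$, such that
\[
\norm{(\varphi_*\mu)^{*n}}\le C(1+n)^{d^2+d-2}r^n,\qquad n\ge0,\ \varphi\in\B.
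\]
In particular, if $\rHS(\mu)<1$, every $\varphi_*\mu$ is exponentially stable and $\sup_{\varphi\in\B}\norm{R_{\varphi_*\mu}}<+\infty$.
\end{proposition}

\begin{proof}
For every linear form $\ell$ on $\mathcal M_d(\C)$, the scalar measure $\ell(\varphi_*\mu)$ satisfies
\[
\norm{\ell(\varphi_*\mu)}\le\norm{\ell(\mu)}=\sup_{\abs{\eta}\le1}\abs*{\ell\left(\int\eta\,d\mu\right)}=\max_{Z(\mu)}\abs{\ell}.
\]
The entries of $A^n$ are homogeneous polynomials of degree $n$ in the $d^2$ entries of $A$. Lemma~\ref{lem:poly} in Appendix~\ref{app:other} therefore gives
\[
\norm{(\varphi_*\mu)^{*n}}\le d\binom{n+d^2-1}{n}\max_{A\in Z(\mu)}\norm{A^n}\le d(1+n)^{d^2-1}\max_{A\in Z(\mu)}\norm{A^n}.
\]
Let $A\in Z(\mu)$ have eigenvalues $\lambda_1,\dotsc,\lambda_d$. Newton's interpolation formula and the Cayley--Hamilton theorem yield
\[
A^n=\sum_{j=0}^{\min\{n,d-1\}}h_{n-j}(\lambda_1,\dotsc,\lambda_{j+1})\,(A-\lambda_1\I)\dotsm(A-\lambda_j\I),
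\]
where $h_{n-j}$ is the sum of the $\binom nj$ monomials of degree $n-j$ in $j+1$ variables. We have $\abs{\lambda_k}\le r$ by \eqref{eq:maxZ}, and $\norm{A-\lambda_k\I}\le2\norm{\mu}$. Hence $\norm{A^n}\le(1+n)^{d-1}r^n\sum_{j<d}(2\norm{\mu}/r)^j$, and the estimate follows. For the last assertion, take $r<1$, sum the Neumann series, and apply Proposition~\ref{prop:stab}.
\end{proof}

In the critical case we need a maximizer in \eqref{eq:maxZ} which comes from a function $\eta$ of modulus one.

\begin{lemma}\label{lem:attain}
For every kernel $\mu$, there is a Borel function $\xi\colon J\to\R$ such that $\rHS(\mu)$ is an eigenvalue of $\int e^{i\xi}d\mu$.
\end{lemma}

\begin{proof}
Let $Y(\mu)$ be the set of the matrices $\int e^{i\xi}d\mu$. It is invariant under multiplication by complex numbers of modulus one, so it suffices to prove that it is compact. Write $\mu=\mu_c+\mu_d$, with $\mu_c$ nonatomic and $\mu_d$ discrete. The values of $\xi$ at the atoms do not affect $\int e^{i\xi}d\mu_c$, hence $Y(\mu)=Y(\mu_c)+Y(\mu_d)$. The set $Y(\mu_d)$ is a continuous image of a product of circles, and is thus compact.

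It remains to check that $Y(\mu_c)=Z(\mu_c)$. A Borel function $\eta=\abs{\eta}e^{i\vartheta}$ with $\abs{\eta}\le1$ is the average of the functions $\eta_\pm=e^{i(\vartheta\pm\arccos\abs{\eta})}$. By Lyapunov's theorem \cite[Theorem~5.5]{RudinFA}, the range of the nonatomic finite-dimensional measure $(\eta_+-\eta_-)\mu_c$ is convex. So there is a Borel set $E$ with
\[
\int_E(\eta_+-\eta_-)\,d\mu_c=\frac12\int_J(\eta_+-\eta_-)\,d\mu_c.
\]
The function equal to $\eta_+$ on $E$ and to $\eta_-$ elsewhere has modulus one and the same integral as $\eta$.
\end{proof}

The last lemma of this subsection turns a bound on inverses into a strict inequality for $\rHS$.

\begin{lemma}\label{lem:test}
Let $\mu$ be a kernel and let $\varphi\in\B$ be negative $\abs{\mu}$-a.e. Assume that the matrices $\I-\int e^{a\varphi+i\xi}d\mu$, for $a\ge0$ and $\xi\in\mathcal P$, are invertible, with inverses of norm at most $C$. Then $\rHS(\mu)\le1-1/C$.
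\end{lemma}

\begin{proof}
Fix $\xi\in\mathcal P$ and set $A(a)=\int e^{a\varphi+i\xi}d\mu$. For rational $q$ we have $\xi+q\in\mathcal P$, so each eigenvalue $\lambda$ of $A(a)$ satisfies $\abs{1-e^{iq}\lambda}\ge1/C$. By density, $\abs{1-\rho(A(a))}\ge1/C$ for all $a\ge0$. The function $a\mapsto\rho(A(a))$ is continuous and tends to $0$ as $a\to+\infty$, whence $\rho(A(0))\le1-1/C$. To conclude, note that in \eqref{eq:rhoHS} one may take $\xi$ bounded, and that such a $\xi$ is a limit of elements of $\mathcal P$ in $L^1(\abs{\mu})$.
\end{proof}

\subsection{Characteristic roots of perturbed systems}\label{sec:roots}

Let $\psi\in\B$ satisfy $\psi\le-c<0$, and set $r_\psi(a)=\rHS(e^{a\psi}\mu)$ and $a_\psi=\inf\{a\in\R:r_\psi(a)<1\}$. By \eqref{eq:mono},
\[
e^{-h}r_\psi(a)\le r_\psi(a+h)\le e^{-ch}r_\psi(a),\qquad h\ge0.
\]
If $\rHS(\mu)=0$, then $r_\psi=0$ and $a_\psi=-\infty$. Otherwise $r_\psi$ is a continuous decreasing bijection from $\R$ to $(0,+\infty)$. In that case $r_\psi(a_\psi)=1$, and $a_\psi$ has the sign of $\rHS(\mu)-1$.

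\begin{lemma}\label{lem:roots}
Assume that $\rHS(\mu)>0$ and let $\psi\in\B$ satisfy $\sup\psi<0$. There are maps $\varphi_b\in\B$, defined for large $b>0$, such that
\[
\psi\le\varphi_b\le\psi+\frac{2\pi}{b}\qquad\text{and}\qquad\liminf_{b\to+\infty}S_{(\varphi_b)_*\mu}\ge a_\psi.
\]
If $\rHS(\mu)=1$, then moreover $\Delta_{(\varphi_b)_*\mu}(ib)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:attain}, applied to $e^{a_\psi\psi}\mu$, there is a Borel function $\xi$ such that the entire function $F(s)=\det\bigl(\I-\int e^{s\psi+i\xi}d\mu\bigr)$ vanishes at $a_\psi$. It is not identically zero, since $F(s)\to1$ as $s\to+\infty$. Denoting the fractional part by $\{\cdot\}$, define
\[
\varphi_b=\psi+\frac{2\pi}{b}\left\{\frac{\xi-b\psi}{2\pi}\right\}.
\]
Then $e^{ib\varphi_b}=e^{i\xi}$, so that
\[
\Delta_{(\varphi_b)_*\mu}(s+ib)=\det\left(\I-\int e^{s\varphi_b+i\xi}d\mu\right).
\]
The right-hand side tends to $F(s)$ locally uniformly as $b\to+\infty$, and Hurwitz's theorem gives the lower bound. At $s=0$ it is equal to $F(0)$, which is zero when $\rHS(\mu)=1$.
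\end{proof}

\subsection{Characters of perturbed systems}

The maps $\varphi_b$ above are in general discontinuous. To deal with regular perturbations, we look for characters instead of roots. In this subsection, $\sigma$ is a finite positive measure on $J$.

\begin{definition}
A Borel map $\varphi\colon J\to(-1,0)$ is \emph{free for $\sigma$} if, for every $\xi\in\mathcal P$, there is a character $\chi$ which vanishes on $L^1(\R_-)$ and satisfies
\[
\chi(\varphi_*\nu)=\int e^{i\xi}d\nu\qquad\text{for every complex measure }\nu\ll\sigma.
\]
\end{definition}

\begin{lemma}\label{lem:free}
Let $\mu,\mu'$ be kernels and let $\varphi$ be free for $\abs{\mu'}$. If $\varphi_*\mu$ is exponentially stable and $\varphi_*(\mu-\mu')$ is absolutely continuous, then $\rHS(\mu')<1$.
\end{lemma}

\begin{proof}
Let $\xi\in\mathcal P$, let $\chi$ be the corresponding character, and let $a\ge0$. Then $\chi_a(\nu)=\chi(e^{a\theta}\nu)$ defines a character, and
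\[
\chi_a(\varphi_*\mu)=\chi\bigl(\varphi_*(e^{a\varphi}\mu')\bigr)=\int e^{a\varphi+i\xi}d\mu'.
\]
The matrix $\I-\chi_a(\varphi_*\mu)$ has the inverse $\chi_a(R_{\varphi_*\mu})$, whose norm is at most $\norm{R_{\varphi_*\mu}}$. Thus Lemma~\ref{lem:test} applies to $\mu'$.
\end{proof}

\begin{proposition}\label{prop:free}
Let $\epsilon>0$.
\begin{enumerate}
\item If $\varpi$ satisfies \eqref{eq:modulus}, there is a continuous strictly increasing map $\varphi$, free for $\sigma$, with $\norm{\varphi-\id}_\varpi<\epsilon$.
\item If $\sigma$ is concentrated on a Lebesgue null set and $\varphi_0\in\mathbf D$, there is a map $\varphi$, free for $\sigma$, with $\norm{\varphi-\varphi_0}_{\Lip}\le\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa\in(0,1)$, to be chosen below. Lemma~\ref{lem:osc} in Appendix~\ref{app:other} provides a Borel function $w\colon J\to(0,1]$, depending only on $\sigma$ and $\kappa$, with the following property. For all $\varphi\in\mathbf D$ and $\xi\in\mathcal P$, there are $b_n\to+\infty$ and $v_n\in\mathcal C^1(J)$ such that
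\begin{equation}\label{eq:osc}
\norm{v_n}_\infty\le\frac1n,\qquad\abs{v_n'}\le\kappa\varphi'+\frac1n,\qquad e^{ib_n(\varphi+v_n)}\xrightharpoonup{*}we^{i\xi}\ \text{ in }L^\infty(\sigma).
\end{equation}
The weak-$*$ topology of the unit ball of $L^\infty(\sigma)$ is given by the distance
\[
d_\sigma(f,g)=\sum_{j\ge0}2^{-j-1}\abs*{\int\theta^j(f-g)\,d\sigma}\le\norm{f-g}_{L^1(\sigma)}.
\]
For $\xi\in\mathcal P$ and an integer $m\ge1$, the set
\[
U_{\xi,m}=\left\{\varphi\in\mathcal C(J,\R): d_\sigma(e^{ib\varphi},we^{i\xi})<1/m\text{ for some }b>m\right\}
\]
is open for the uniform norm. By Lemma~\ref{lem:polar} in Appendix~\ref{app:algebra}, a map with values in $(-1,0)$ which lies in all these countably many sets is free for $\sigma$.

To prove 1., take $\kappa=1/2$. Let $X$ be the closure of the nonempty set
\[
X_0=\{\varphi\in\mathbf D:\norm{\varphi-\id}_\varpi<\epsilon/2\}
\]
in the Banach space of continuous functions with finite norm $\norm{\cdot}_\varpi$. Let $\varphi\in X_0$ and take $v_n$ as in \eqref{eq:osc}. We have $\abs{v_n(\theta)-v_n(\theta')}\le\min\{L\abs{\theta-\theta'},2/n\}$ with $L$ independent of $n$, so \eqref{eq:modulus} gives $\norm{v_n}_\varpi\to0$. For large $n$, the map $\varphi+v_n$ belongs to $X_0\cap U_{\xi,m}$. Hence $U_{\xi,m}\cap X$ is open and dense in $X$. For rational $p<q$ in $J$, the condition $-1<\varphi(p)<\varphi(q)<0$ also defines an open dense subset of $X$, as it holds on $X_0$. Baire's theorem yields a map in all these sets, and this map has the required properties.

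To prove 2., decrease $\epsilon$ so that it is less than $\min\varphi_0'$ and less than the distance from $\varphi_0(J)$ to $\{-1,0\}$, and choose $\kappa$ with $\kappa\max\varphi_0'<\epsilon$. Let $X=\{\varphi:\norm{\varphi-\varphi_0}_{\Lip}\le\epsilon\}$, endowed with the \emph{uniform} distance, for which it is complete. By Baire's theorem, it suffices to show that each $U_{\xi,m}\cap X$ is dense in $X$.

Choose a compact Lebesgue null set $H\subset J$ with $\sigma(J\setminus H)<1/(4m)$. The maps $\varphi=\varphi_0+v$ such that $v\in\mathcal C^1(J)$, $\norm{v}_{\mathcal C^1}<\epsilon$, and $v'=0$ on some relatively open neighborhood $V$ of $H$ are dense in $X$. Indeed, the first two conditions are obtained by scaling and mollifying $v$. For the third, multiply $v'$ by a continuous function with values in $[0,1]$ which vanishes near $H$ and equals $1$ outside a set of small Lebesgue measure, and integrate.

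Such a $\varphi$ belongs to $\mathbf D$, so we may take $b_n$ and $v_n$ as in \eqref{eq:osc}. Let $h\colon J\to[0,1]$ be a $\mathcal C^1$ function supported in $V$ and equal to $1$ on $H$, and set $\varphi_n=\varphi+hv_n$. Then $\varphi_n\to\varphi$ uniformly. Outside $V$ we have $(\varphi_n-\varphi_0)'=v'$, while on $V$
\[
\abs{(\varphi_n-\varphi_0)'}=\abs{h'v_n+hv_n'}\le\kappa\varphi_0'+\frac{1+\norm{h'}_\infty}{n}.
\]
Thus $\varphi_n\in X$ for large $n$. Finally, $\varphi_n=\varphi+v_n$ on $H$, so that
\[
\limsup_{n\to+\infty}d_\sigma(e^{ib_n\varphi_n},we^{i\xi})\le2\sigma(J\setminus H)<\frac1m,
\]
and $\varphi_n\in U_{\xi,m}$ for large $n$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rate} and further comments}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:powers} and~\ref{prop:stab} show that 1.\ implies 2., and 2.\ clearly implies 3., 4., and 5.

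To show that 3.\ implies 1., assume that $\rHS(\mu)\ge1$ and let $\epsilon\in(0,1]$. Apply Lemma~\ref{lem:roots} with $\psi=\psi_{\epsilon/2}$. For large $b$ we have $\norm{\varphi_b-\id}_\infty<\epsilon$ and $\sup\varphi_b<0$, so that $(\varphi_b)_*\mu\in\mathcal W$.

Suppose first that $\rHS(\mu)=1$ and take $\varphi=\varphi_b$. Since $ib$ is a characteristic root, $S_{\varphi_*\mu}\ge0$. On the other hand, for every $a>0$, \eqref{eq:mono} gives $\rHS(e^{a\varphi}\mu)\le e^{a\sup\varphi}<1$, and so $\omega_{\varphi_*\mu}<a$ by Proposition~\ref{prop:powers} and \eqref{eq:shift}. Therefore $S_{\varphi_*\mu}=\omega_{\varphi_*\mu}=0$. This means that $\varphi_*\mu$ belongs to $\mathcal G$ and is not exponentially stable.

Suppose now that $\rHS(\mu)>1$, a case also covered by \cite[Lemma~4.16]{CGM}. Then $a_\psi>0$, so $S_{(\varphi_b)_*\mu}>0$ for large $b$. By Hurwitz's theorem, $S_{\varphi_*\mu}>0$ for all $\varphi\in\B$ uniformly close enough to $\varphi_b$. We can choose such a $\varphi$ with $\norm{\varphi-\id}_\infty<\epsilon$ and with finitely many values, all in $(-1,0)$, and then $\varphi_*\mu\in\mathcal G$. In both cases, 3.\ fails.

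That 4.\ implies 1.\ follows from the first part of Proposition~\ref{prop:free}, with $\sigma=\abs{\mu}$, and Lemma~\ref{lem:free}, with $\mu'=\mu$.

To show that 5.\ implies 1., write $\varphi=\widetilde\varphi$ and let $E$ be a set of full $\abs{\mu}$-measure on which the values of $\varphi$ form an independent family. In particular, $\varphi<0$ on $E$. By Lusin's theorem, we may assume that $E$ is a countable union of compact sets on each of which $\varphi$ is continuous. Let $G\subset\R_-$ be the set of all sums $\varphi(\theta_1)+\dotsb+\varphi(\theta_n)$ with $n\ge0$ and $\theta_j\in E$. Given $\xi\in\mathcal P$, independence allows us to define $\gamma\colon G\to\C$ by
\[
\gamma\bigl(\varphi(\theta_1)+\dotsb+\varphi(\theta_n)\bigr)=e^{i(\xi(\theta_1)+\dotsb+\xi(\theta_n))},
\]
and then $\gamma(u+u')=\gamma(u)\gamma(u')$. The graph of $\gamma$ is a countable union of compact sets, so $G$ and $\gamma$ are Borel. The measures concentrated on $G$ form a closed unital subalgebra $\M_G$ of $\M$. For $a\ge0$, the form $\chi(\nu)=\int_Ge^{a\theta}\gamma(\theta)\,d\nu(\theta)$ is multiplicative and of norm one on $\M_G$, and $\chi(\varphi_*\mu)=\int e^{a\varphi+i\xi}d\mu$.

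The entries of $R=R_{\varphi_*\mu}$ lie in $\M_G$. Indeed, for large $c$ we have $\norm{e^{c\theta}\varphi_*\mu}<1$, and hence $e^{c\theta}R=\sum_{n\ge0}(e^{c\theta}\varphi_*\mu)^{*n}$. It follows that $\I-\int e^{a\varphi+i\xi}d\mu$ has the inverse $\chi(R)$, of norm at most $\norm{R}$. Lemma~\ref{lem:test} gives $\rHS(\mu)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Iterating \eqref{sys:pert}, we obtain $x(t)=\int d(\varphi_*\mu)^{*n}(\theta)\,x(t+\theta)$ for $n\ge1$ and $t\ge n-1$. By Propositions~\ref{prop:powers} and~\ref{prop:stab}, $\sup\abs{x}\le K\norm{x_0}_\infty$, with $K$ depending only on $d$, $r$, and $\norm{\mu}$. The first assertion follows from Proposition~\ref{prop:powers} with $n=\lfloor t\rfloor+1$.

For the second one, let $\psi=\psi_\epsilon$. The right-hand side of the formula is the number $a_\psi\in[-\infty,0)$ from Section~\ref{sec:roots}. Let $a\in(a_\psi,0)$. If $\varphi\in\B$ and $\norm{\varphi-\id}_\infty\le\epsilon$, then $\varphi\ge\psi$, so $e^{a\varphi}\le e^{a\psi}$, and \eqref{eq:mono} gives $\rHS(e^{a\varphi}\mu)<1$. By Proposition~\ref{prop:powers} and \eqref{eq:shift}, $\omega_{\varphi_*\mu}<a$. Hence the supremum is at most $a_\psi$. If $a_\psi>-\infty$, the opposite inequality follows from Lemma~\ref{lem:roots}, because $\norm{\varphi_b-\id}_\infty\le\epsilon$ when $2\pi/b\le\epsilon$.
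\end{proof}

We close this section with two examples. The first one is a form of the Wiener--Pitt phenomenon \cite{WP}, and shows that the restriction to $\mathcal G$ does exclude some systems.

\begin{example}[$\mathcal G\ne\mathcal W$]\label{ex:G}
Rudin \cite{Rudin60} constructed a compact perfect rationally independent set $E\subset\R$ carrying a probability measure $\sigma$ whose Fourier transform $\widehat\sigma$ vanishes at infinity. After a restriction and a rational dilation, we may assume that $E\subset(-1,0)$. Let $d=1$ and $\mu=\frac74\cos(b\theta)\sigma$. For large $b$,
\[
\sup_{y\in\R}\abs*{\int e^{iy\theta}d\mu}\le\frac78\Bigl(1+\sup_{\abs{y}\ge b}\abs{\widehat\sigma(y)}\Bigr)\le\frac9{10}.
\]
The function $s\mapsto\int e^{s\theta}d\mu$ is bounded, together with its derivative, on $\Re s\ge-1$. By the maximum principle its modulus is at most $9/10$ on $\Re s\ge0$, and therefore $S_\mu<0$. However, approximating $\abs{\cos}$ uniformly by trigonometric polynomials, we see that $\rHS(\mu)=\norm{\mu}\to\frac74\cdot\frac2\pi>1$ as $b\to+\infty$. Theorem~\ref{thm:main} with $\widetilde\varphi=\id$ gives $\omega_\mu\ge0$ for large $b$.

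The argument still works after a small atom is added at $\max E$. So the sufficient condition for membership in $\mathcal G$ quoted in \cite[Remark~2.8, item~5]{CGM}, which is not used here, requires further assumptions.
\end{example}

The second example shows that singular continuous measures cannot be avoided in the critical case, even if $\mu$ is absolutely continuous. In other words, Conjecture~\ref{conj} would be false with $\mathcal G$ replaced by the class of kernels with no singular continuous part.

\begin{example}
Let $\xi\colon J\to[0,1]$ be a Borel map sending the Lebesgue measure to the Cantor measure, and let
\[
d\mu=\begin{pmatrix}\cos\xi&-\sin\xi\\ \sin\xi&\cos\xi\end{pmatrix}d\theta.
\]
A constant complex change of basis turns $\mu$ into $\operatorname{diag}(\nu,\bar\nu)$, where $d\nu=e^{i\xi}d\theta$, so $\rHS(\mu)=1$. We claim that every $\varphi_*\mu$ with no singular continuous part is exponentially stable.

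If one is not, then $\norm{\varphi_*\nu}=1$ by Proposition~\ref{prop:stab}. Writing $\varphi_*\nu=u\abs{\varphi_*\nu}$ with $\abs{u}=1$, we get $\int\bar u(\varphi)e^{i\xi}d\theta=1$. Thus $e^{i\xi}=u\circ\varphi$ a.e.\ and $\abs{\varphi_*\nu}=\varphi_*(d\theta)$. This measure has no atoms, because the Cantor measure has none, so it is absolutely continuous. By Remark~\ref{rem:L1}, $\int e^{s\varphi\pm i\xi}d\theta=1$ for one of the signs and some $s$ with $\Re s\ge0$. This forces $e^{i\xi}=e^{ib\varphi}$ a.e.\ for some real $b$. But the distribution of $e^{i\xi}$ is singular continuous, whereas that of $e^{ib\varphi}$ is absolutely continuous or a point mass.
\end{example}

\section{Strong stability under Lipschitz and \texorpdfstring{$\mathcal C^1$}{C1} perturbations}\label{sec:smooth}

\subsection{Statement of the result}

Condition \eqref{eq:modulus} excludes the Lipschitz norm. For this norm, the absolutely continuous part of $\mu$ matters only through the stability of the nominal system, while the singular continuous part plays the same role as the pointwise delays.

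\begin{theorem}\label{thm:smooth}
Let $\mu=\mu_{ac}+\mu_\perp$ be an exponentially stable kernel. The following statements are equivalent.
\begin{enumerate}
\item The inequality $\rHS(\mu_\perp)<1$ holds.
\item There are $\epsilon,K,\alpha>0$ such that, for every $\varphi\in\B$ with $\norm{\varphi-\id}_{\Lip}<\epsilon$, we have $\varphi_*\mu\in\mathcal W$ and all solutions of \eqref{sys:pert} satisfy \eqref{eq:decay}.
\item There is $\epsilon>0$ such that $\varphi_*\mu$ is exponentially stable for every $\varphi\in\mathbf D$ with $\norm{\varphi-\id}_{\mathcal C^1}<\epsilon$.
\end{enumerate}
\end{theorem}

For equations with finitely many pointwise delays and an integral term, criteria which combine nominal stability with a condition on the pointwise part are already in use (see, e.g., \cite{MBA}). The main point of Theorem~\ref{thm:smooth} is that the condition is necessary on the whole of $\mu_\perp$, for an arbitrary kernel.

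\subsection{Proof of Theorem~\ref{thm:smooth} and further comments}

The free maps in the second part of Proposition~\ref{prop:free} are only Lipschitz. The next lemma allows us to use them in the study of $\mathcal C^1$ perturbations.

\begin{lemma}\label{lem:closed}
For every kernel $\mu$ and every $N>0$, the set $F_N$ of continuous $\varphi\in\B$ such that $\varphi_*\mu$ is exponentially stable and $\norm{R_{\varphi_*\mu}}\le N$ is closed under uniform convergence.
\end{lemma}

\begin{proof}
Let $\varphi_n\in F_N$ converge uniformly to $\varphi$. Recall that $\M$ is the dual of the space of continuous functions on $\R_-$ vanishing at $-\infty$. Along a subsequence, $R_n=R_{(\varphi_n)_*\mu}$ converges weakly-$*$ to some $R$ with $\norm{R}\le N$. For $f$ in that space, the functions $u\mapsto\int f(u+\varphi_n(\theta))\,d\mu(\theta)$ are continuous, vanish at $-\infty$, and converge uniformly to $u\mapsto\int f(u+\varphi(\theta))\,d\mu(\theta)$. Hence $R_n*(\varphi_n)_*\mu$ converges weakly-$*$ to $R*\varphi_*\mu$, and $R*(\delta-\varphi_*\mu)=\delta$. As $\M$ is commutative, $R$ is a two-sided inverse, and Proposition~\ref{prop:stab} gives $\varphi\in F_N$.
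\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Clearly 2.\ implies 3.

To show that 3.\ implies 1., note that the sets $F_N$, for integers $N\ge1$, cover a nonempty open subset of $\mathbf D$. By Lemma~\ref{lem:closed} and Baire's theorem in $\mathcal C^1(J)$, some $F_N$ contains a ball $\{\varphi\in\mathcal C^1(J):\norm{\varphi-\varphi_0}_{\mathcal C^1}<\epsilon'\}$ with $\varphi_0\in\mathbf D$ and $0<\epsilon'<\min\varphi_0'$. By Lemma~\ref{lem:closed} again, $F_N$ contains the uniform closure of this ball, which is $\{\varphi:\norm{\varphi-\varphi_0}_{\Lip}\le\epsilon'\}$. Proposition~\ref{prop:free} provides in the latter set a map $\varphi$ which is free for $\abs{\mu_\perp}$. This map is bi-Lipschitz, so $\varphi_*\mu_{ac}$ is absolutely continuous. Lemma~\ref{lem:free} with $\mu'=\mu_\perp$ gives $\rHS(\mu_\perp)<1$.

To show that 1.\ implies 2., set $T_\varphi=(\delta-\varphi_*\mu_\perp)^{-1}$. By Proposition~\ref{prop:powers}, these inverses exist and are bounded uniformly in $\varphi\in\B$. We have
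\[
\delta-\varphi_*\mu=(\delta-\varphi_*\mu_\perp)*(\delta-k_\varphi),\qquad\text{where }k_\varphi=T_\varphi*\varphi_*\mu_{ac}.
\]
Since $\mu$ is exponentially stable, $\delta-k_{\id}$ is invertible. It is thus enough to prove that $\norm{k_\varphi-k_{\id}}\to0$ as $\norm{\varphi-\id}_{\Lip}\to0$, for then $R_{\varphi_*\mu}$ exists and is uniformly bounded near $\id$, and Proposition~\ref{prop:stab} applies. From $k_{\id}=\mu_{ac}+\mu_\perp*k_{\id}$ we get
\[
k_\varphi-k_{\id}=T_\varphi*\bigl[(\varphi_*\mu_{ac}-\mu_{ac})+(\varphi_*\mu_\perp-\mu_\perp)*k_{\id}\bigr].
\]
If $\norm{\varphi-\id}_{\Lip}<1$, the pushforward of $f\,d\theta$ has the density $(f/\varphi')\circ\varphi^{-1}$ on $\varphi(J)$. For continuous $f$, this density tends to $f$ in $L^1$ as $\norm{\varphi-\id}_{\Lip}\to0$. The same follows for $f\in L^1(J)$ by density, since pushforwards do not increase norms. So the first term in the bracket tends to zero. The measure $k_{\id}$ has an integrable density $g$, which we extend by zero to $\R$, and the second term has the density
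\[
u\mapsto\int d\mu_\perp(\theta)\,\bigl(g(u-\varphi(\theta))-g(u-\theta)\bigr).
\]
This tends to zero in $L^1$ by the continuity of translations.
\end{proof}

The following examples show that the regularity assumptions matter in both theorems.

\begin{example}[Condition \eqref{eq:modulus} is optimal]
Let $d=1$ and $d\mu=-c\,d\theta$ with $c\ge1$. We have $\Delta_\mu(0)=1+c$, and a nonzero root satisfies $s+c=ce^{-s}$, which is impossible for $\Re s\ge0$. So $\mu$ is exponentially stable by Remark~\ref{rem:L1}. By Theorem~\ref{thm:smooth}, it remains so under small Lipschitz perturbations, although $\rHS(\mu)=c\ge1$. If \eqref{eq:modulus} fails, then $\varpi(r_k)\le Cr_k$ for some $C\ge1$ and some sequence $r_k\to0$, and subdividing intervals gives $\norm{v}_{\Lip}\le C\norm{v}_\varpi$. For every such $\varpi$, statement 4.\ of Theorem~\ref{thm:main} therefore holds for this kernel while statement 1.\ does not.
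\end{example}

\begin{example}[$\mathcal C^1$ cannot be replaced by $\mathcal C^2$]
By a theorem of Kaufman \cite{Kauf84} (see \cite[Theorem~3.1]{MS}), the image of the Cantor measure by a $\mathcal C^2$ map with positive second derivative has a Fourier transform which is $O(\abs{y}^{-\beta})$ for some $\beta>0$. Let $\sigma$ be the image of the Cantor measure of $J$ by a map $F\in\mathbf D$ of class $\mathcal C^2$ with $F''>0$, and let $\mu=-\sigma$. Then $\mu=\mu_\perp$ and $\rHS(\mu_\perp)=1$.

If $\varphi\in\B$ is close to $\id$ in $\mathcal C^2$, then $(\varphi\circ F)''>0$. So some convolution power of $\varphi_*\mu$ has a square integrable Fourier transform, and is absolutely continuous. A characteristic root with $\Re s\ge0$ would require $e^{s\theta}=-1$ for $\varphi_*\sigma$-a.e.\ $\theta$, which is impossible for a nonatomic measure. By Remark~\ref{rem:L1}, $\mu$ and all its small $\mathcal C^2$ perturbations are exponentially stable.
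\end{example}

Two questions are not settled here. We have no criterion for $\mathcal C^2$ perturbations of a general kernel, and we do not know the best power of $1+t$ in Theorem~\ref{thm:rate} when $d\ge2$.

\appendix

\section{Appendix}\label{sec:app}

\subsection{Results on the measure algebra}\label{app:algebra}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
A matrix over $\M$ is invertible if and only if its determinant is, so 2.\ and 3.\ are equivalent by Gelfand's theorem. In what follows we write $(\nu\cdot x)(t)=\int d\nu(\theta)\,x(t+\theta)$. By Fubini's theorem, $(\nu*\nu')\cdot x=\nu\cdot(\nu'\cdot x)$ whenever $\nu,\nu'$ are locally finite on $\R_-$ and $x$ is Borel, locally bounded, and zero near $-\infty$.

Assume 2. The map $\nu\mapsto\nu(\{0\})$ is a character, so $\mu\in\mathcal W$. Given a solution $x$, let $x^+$ and $x^-$ be its restrictions to $[0,+\infty)$ and $[-1,0)$, extended by zero to $\R$. The function $f=(\delta-\mu)\cdot x^+$ vanishes for $t<0$ and equals $\mu\cdot x^-$ for $t\ge0$. Since $x^+=R_\mu\cdot f$, we obtain
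\begin{equation}\label{eq:bounded}
\abs{x(t)}\le\norm{R_\mu}\,\norm{\mu}\,\norm{x_0}_\infty,\qquad t\ge0.
\end{equation}
Choose $\alpha>0$ with $(e^\alpha-1)\norm{\mu}\,\norm{R_\mu}\le1/2$. Then $\delta-e^{-\alpha\theta}\mu$ has an inverse of norm at most $2\norm{R_\mu}$. Applying \eqref{eq:bounded} to the kernel $e^{-\alpha\theta}\mu$ and its solution $e^{\alpha t}x(t)$ gives \eqref{eq:decay}, and hence 1.

Assume 1. As $a\to+\infty$, $e^{a\theta}\mu$ tends in norm to $\mu(\{0\})\delta$. Since $\mu\in\mathcal W$, the element $\delta-e^{a\theta}\mu$ is invertible for some $a>0$. Multiplying its inverse by $e^{-a\theta}$, we get a real locally finite matrix measure $R$ on $\R_-$ with $(\delta-\mu)*R=R*(\delta-\mu)=\delta$. We must show that $R$ is finite. Let $f\colon\R\to\R^d$ be continuous, with compact support in $(-2,0)$ and $\norm{f}_\infty\le1$. The continuous function $x=R\cdot f$ satisfies $x-\mu\cdot x=f$, so it solves \eqref{sys}, and $\norm{x_0}_\infty\le\abs{R}([-2,0])$. Hence $\abs{x(n)}\le Ce^{-\beta n}$ for all integers $n\ge0$, with $C,\beta>0$ independent of $f$. Taking the supremum over $f$ gives $\abs{R_{ij}}\bigl((-n-2,-n)\bigr)\le Ce^{-\beta n}$, and we conclude by summing over $n$.
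\end{proof}

The next lemma is an instance of the polar decomposition of generalized characters \cite{Sreider,GM}. We give a direct proof.

\begin{lemma}\label{lem:polar}
Let $\sigma$ be a finite positive measure on $J$, $\varphi\in\B$, and $b_n\to+\infty$. Assume that $e^{ib_n\varphi}\xrightharpoonup{*}we^{i\xi}$ in $L^\infty(\sigma)$, with $w>0$ and $\xi$ real. Then there is a character $\chi$ which vanishes on $L^1(\R_-)$ and satisfies $\chi(\varphi_*\nu)=\int e^{i\xi}d\nu$ for all $\nu\ll\sigma$.
\end{lemma}

\begin{proof}
Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. The formula $\chi_0(\nu)=\lim_{\mathcal U}\int e^{ib_n\theta}d\nu$ defines a character. For each positive $\tau\in\M$, its restriction to $L^1(\tau)$ is represented by a bounded Borel function $g_\tau$, so that $\chi_0(\nu)=\int g_\tau\,d\nu$ for $\nu\ll\tau$. If $\tau\ll\tau'$, then $g_\tau=g_{\tau'}$ $\tau$-a.e. If $\nu\ll\tau$ and $\nu'\ll\tau'$, then $\nu*\nu'\ll\tau*\tau'$, and the identity $\chi_0(\nu*\nu')=\chi_0(\nu)\chi_0(\nu')$ for all such $\nu,\nu'$ shows that
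\[
g_{\tau*\tau'}(\theta+\theta')=g_\tau(\theta)\,g_{\tau'}(\theta')\qquad\text{for }\tau\otimes\tau'\text{-a.e.\ }(\theta,\theta').
\]
Let $\sgn z=z/\abs{z}$ for $z\ne0$ and $\sgn0=0$. Since $\sgn$ is multiplicative, the functions $\sgn g_\tau$ satisfy the same two almost-everywhere identities as the $g_\tau$. Hence
\[
\chi(\nu)=\int\sgn g_\tau\,d\nu,\qquad\nu\ll\tau,
\]
does not depend on $\tau$ and is linear and multiplicative, with $\chi(\delta)=1$. If $\tau$ is absolutely continuous, then $g_\tau=0$ by the Riemann--Lebesgue lemma, so $\chi$ vanishes on $L^1(\R_-)$. Finally, let $\tau=\varphi_*\sigma$. For every $\nu\ll\sigma$,
\[
\int g_\tau\circ\varphi\,d\nu=\chi_0(\varphi_*\nu)=\int we^{i\xi}d\nu.
\]
Thus $g_\tau\circ\varphi=we^{i\xi}$ $\sigma$-a.e., and $\chi(\varphi_*\nu)=\int\sgn(g_\tau\circ\varphi)\,d\nu=\int e^{i\xi}d\nu$.
\end{proof}

\subsection{Two technical lemmas}\label{app:other}

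\begin{lemma}\label{lem:poly}
Let $Z\subset\C^m$ be nonempty, compact, convex, and balanced. Let $\nu\in\M^m$ satisfy $\norm{\ell(\nu)}\le\max_Z\abs{\ell}$ for every linear form $\ell$ on $\C^m$. Then, for every homogeneous polynomial $Q$ of degree $n$ on $\C^m$,
\[
\norm{Q(\nu)}\le\binom{n+m-1}{n}\max_Z\abs{Q},
\]
where $Q(\nu)$ is computed in the algebra $\M$.
\end{lemma}

\begin{proof}
The hypothesis is preserved when $Z$ is enlarged. Approximating $Z$ from outside, we may assume that it is the unit ball of a complex norm $p$ and has a smooth, strongly convex boundary. Set $h=p^2-1$ and, for $\zeta\in\partial Z$, $\ell_\zeta(z)=\sum_j\frac{\partial h}{\partial\zeta_j}(\zeta)z_j$. Differentiating $p(t\zeta)^2=t\bar t$ with respect to $t$ at $t=1$ gives $\ell_\zeta(\zeta)=1$. By convexity $\Re\ell_\zeta\le1$ on $Z$, and hence $\abs{\ell_\zeta}\le1$ on the balanced set $Z$.

The Cauchy--Leray formula (see \cite[Section~IV.3]{Range} and \cite{LS}) states that, for $f$ holomorphic near $Z$ and $z$ in the interior of $Z$,
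\[
f(z)=\int_{\partial Z}\frac{f(\zeta)}{\ell_\zeta(\zeta-z)^m}\,d\lambda(\zeta).
\]
Here $\lambda$ is the Leray--Levi measure, that is, the positive measure on $\partial Z$ induced by the form $(2\pi i)^{-m}\partial h\wedge(\bar\partial\partial h)^{m-1}$. Taking $f=1$ and $z=0$ shows that $\lambda$ has mass one. Taking $f=Q$, expanding $(1-\ell_\zeta(z))^{-m}$, and keeping the terms of degree $n$, we obtain the polynomial identity
\[
Q(z)=\binom{n+m-1}{n}\int_{\partial Z}Q(\zeta)\,\ell_\zeta(z)^n\,d\lambda(\zeta).
\]
We may substitute $\nu$ for $z$ in it, because $\M$ is commutative. The result follows from $\norm{\ell_\zeta(\nu)}\le1$.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $\sigma$ be a finite positive measure on $J$ and $\kappa\in(0,1)$. Let $w$ be equal to $1$ at the atoms of $\sigma$, and elsewhere to
\[
c_\kappa=\frac1{2\pi}\int_0^{2\pi}e^{i(u-\kappa\sin u)}du=\frac1{2\pi}\int_0^{2\pi}\sin u\,\sin(\kappa\sin u)\,du\in(0,1).
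\]
Then, for all $\varphi\in\mathbf D$ and $\xi\in\mathcal P$, there are $b_n\to+\infty$ and $v_n\in\mathcal C^1(J)$ satisfying \eqref{eq:osc}.
\end{lemma}

\begin{proof}
Let $\sigma_c$ be the nonatomic part of $\sigma$ and let $\theta_1,\theta_2,\dotsc$ be the atoms of $\sigma$. (If there are finitely many, the missing indices are omitted below.) For each $n$, choose $\beta_{n,1},\dotsc,\beta_{n,n}\in\mathcal C^1(J)$ with $\beta_{n,j}(\theta_j)=1$ and with disjoint supports whose union has $\sigma_c$-measure at most $1/n$.

Since $\varphi$ is injective, the measures $\varphi_*(\theta^j\sigma_c)$ are nonatomic. By Wiener's lemma, the squared moduli of their Fourier transforms have mean value zero. We can therefore choose $b_n$ such that
\[
b_n\ge n\Bigl(1+\norm{\xi'}_\infty+4\pi\sum_j\norm{\beta_{n,j}}_{\mathcal C^1}\Bigr),\qquad\sum_{j=0}^n\ \sum_{1\le\abs{k}\le n}\abs*{\int\theta^je^{ikb_n\varphi}d\sigma_c}^2\le\frac1n.
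\]
Next, choose $\zeta_n=\sum_jt_{n,j}\beta_{n,j}$, with $t_{n,j}\in[0,2\pi)$, so that $u_n=b_n\varphi+\zeta_n-\xi$ takes values in $2\pi\mathbb Z$ at $\theta_1,\dotsc,\theta_n$, and define
\[
v_n=\frac{\zeta_n-\kappa\sin u_n}{b_n}.
\]
Then $\norm{v_n}_\infty\le1/n$ and $\abs{v_n'}\le\kappa\varphi'+(2\abs{\zeta_n'}+\abs{\xi'})/b_n\le\kappa\varphi'+1/n$. Moreover,
\[
e^{ib_n(\varphi+v_n)}=e^{i\xi}\,\Phi(u_n),\qquad\text{where }\Phi(u)=e^{i(u-\kappa\sin u)}.
\]
At each atom, $\Phi(u_n)=1$ for all large $n$. For each integer $k\ne0$, the choice of $b_n$ and the density of polynomials in $L^1(\sigma_c)$ give $e^{ikb_n\varphi}\xrightharpoonup{*}0$ in $L^\infty(\sigma_c)$. As $\zeta_n\to0$ in $\sigma_c$-measure, we also have $e^{iku_n}\xrightharpoonup{*}0$. Approximating $\Phi$ uniformly by trigonometric polynomials, we conclude that $\Phi(u_n)\xrightharpoonup{*}c_\kappa$ in $L^\infty(\sigma_c)$. Hence $\Phi(u_n)\xrightharpoonup{*}w$ in $L^\infty(\sigma)$, which proves \eqref{eq:osc}.
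\end{proof}

\end{document}
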